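# The high-friction limit of the Euler equations from a one-particle identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattanzio and Tzavaras proved that the relative entropy $\varphi$ between a dissipative weak solution of the Euler equations with friction and a smooth positive solution of the porous medium equation satisfies $\varphi(t)\le C(\varphi(0)+\varepsilon^4)$. We give a short, self-contained proof. The definition of a dissipative solution is read as a chain rule along the path of a single damped particle. The relative entropy calculation then reduces to differentiating one function along that path. We treat both the torus and the line with distinct end states.

## 1. The theorem

In the system of [1], write the momentum as $m=\varepsilon\rho v$. Finite kinetic energy forces $m=0$ where $\rho=0$, and there we set $v=0$. The system becomes
$$
\rho_t+\operatorname{div}(\rho v)=0,\qquad
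\varepsilon^2\big[(\rho v)_t+\operatorname{div}(\rho v\otimes v)\big]+\nabla p(\rho)=-\rho v .
$$

**Pressure.** As in [1], we assume that $p\in C[0,\infty)\cap C^2(0,\infty)$, that $p'>0$, and that
$$
p'(\rho)\sim k\gamma\rho^{\gamma-1}\quad\text{as }\rho\to\infty,\qquad\text{for some }k>0,\ \gamma>1. \tag{B}
$$
The internal energy $h$ is defined by $(h/\rho)'=p/\rho^2$, so that
$$
\rho h''=p',\qquad \rho h'-h=p .
$$
By l'Hôpital's rule, $h$ extends continuously to $\rho=0$, and $p\sim k\rho^\gamma$, $h\sim k\rho^\gamma/(\gamma-1)$ at infinity. We use the notation
$$f(\rho|r)=f(\rho)-f(r)-f'(r)(\rho-r).$$

**Dissipative solutions.** Let $Y,Z\in L^1(0,T)$, and let $Y(0)$ denote the value of $Y$ computed from the initial data. We write $Y'\le Z$ if
$$
-\int_0^T\theta' Y\,dt-\theta(0)Y(0)\le\int_0^T\theta Z\,dt \tag{1}
$$
for every Lipschitz $\theta\ge0$ vanishing near $T$. We write $Y'=Z$ if equality always holds. Such relations can be added.

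Unmarked integrals are over space. A *dissipative solution* on $\mathbb T^d$ has $\rho\ge0$, has mass and energy bounded on $[0,T)$, and satisfies
$$
\begin{aligned}
\Big(\int \tfrac{\varepsilon^2}2\rho|v|^2+h(\rho)\Big)'&\le-\int\rho|v|^2,\\
\Big(\int\varepsilon^2\rho\, v\cdot\beta\Big)'&=\int\rho\big[\varepsilon^2v\cdot(\beta_t+(v\cdot\nabla)\beta)-v\cdot\beta\big]+p(\rho)\operatorname{div}\beta,\\
\Big(\int\rho\,\alpha\Big)'&=\int\rho\,(\alpha_t+v\cdot\nabla\alpha)
\end{aligned}\tag{2}
$$
for all Lipschitz $\alpha(t,x)\in\mathbb R$ and $\beta(t,x)\in\mathbb R^d$. These are the integrated energy inequality of [1] and the weak equations with test functions $\theta\beta$ and $\theta\alpha$. The mass and energy bounds make every term integrable.

**The limit flow.** Let $r>0$ solve $r_t=\Delta p(r)$ on $[0,T]\times\mathbb T^d$, with $r$ and $\nabla r$ Lipschitz in $(t,x)$. Its enthalpy, Darcy velocity and acceleration are
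$$
\mu=h'(r),\qquad V=-\nabla\mu,\qquad \Gamma=V_t+(V\cdot\nabla)V .
$$
In the notation of [1], $\bar\rho=r$ and $\bar m=-\varepsilon\nabla p(r)=\varepsilon rV$. The relative entropy of [1] is therefore
$$
\varphi(t)=\int E,\qquad E=\tfrac{\varepsilon^2}{2}\rho|v-V|^2+h(\rho|r)\ge0 .
$$

**Theorem 1.** *Let $d\ge1$ and $\varepsilon>0$, and let $(\rho,v)$ be a dissipative solution on $\mathbb T^d$ with $\int\rho\le K_1$. Then*
$$
\varphi(t)+\frac12\int_0^t\!\!\int\rho|v-V|^2\le e^{\Lambda t}\Big(\varphi(0)+\tfrac12Nt\,\varepsilon^4\Big),\qquad 0\le t\le T. \tag{3}
$$
*Here $N=K_1\|\Gamma\|_\infty^2$, and $\Lambda$ depends only on $d$, $p$, the range of $r$ and $\|\nabla V\|_\infty$.*

*In particular, $\varphi(t)\le C(\varphi(0)+\varepsilon^4)$ with $C=C(T,K_1,p,r)$. Hence $\sup_{[0,T]}\varphi\to0$ as $\varepsilon\to0$ whenever $\varphi(0)\to0$.*

A weak solution is determined only for almost every $t$. The estimate holds almost everywhere for any representative, and at every $t$ for the weakly continuous one.

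Theorem 1 contains the main theorem of [1], Theorem 2.7. That theorem assumes in addition that $d=3$, that $r\in C^3$, and the condition (A): $p''\le Ap'/\rho$. Its counterpart on the line, [1, Theorem 2.8], is proved in Section 4.

## 2. Earlier proofs, and what is new

The functional $\varphi$ and the rate $\varepsilon^4$ are due to Lattanzio and Tzavaras [1], who build on the relative entropy method of Dafermos [2] and DiPerna [3]. The work lies in deriving a differential inequality for $\varphi$ when $(\rho,v)$ is only a weak solution. I know of two routes to it.

1. **Comparing two Euler systems.** One writes $(\bar\rho,\bar m)$ as a solution of the Euler system with a residual and derives its energy balance. One then tests the difference of the two systems and reassembles the result. In [1] the last step uses the Hessian of the entropy, its compatibility with the flux Jacobians, and relative fluxes. This route is recast in velocity variables and extended to other energies in [4, 5]. See [6] for the high-friction limit of measure-valued solutions.

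2. **A general relative energy inequality.** The shortest route I know is that of Feireisl, Jin and Novotný [7]; see [8] for the Euler equations. It was written for weak–strong uniqueness and adapts to friction. One expands $|v-V|^2$, tests the equations separately with $V$, $|V|^2/2$ and $h'(r)$, and recombines the results into an inequality for an arbitrary pair $(r,V)$. A second calculation uses the equations for $(r,V)$ to regroup the remainder into quadratic terms.

The new point is that these calculations can be replaced by an identity for one particle, equation (5) below. It takes two lines, and the weak solution does not appear in it. Lemma 2, which only restates (2), transfers it to the fluid.

The proof thus needs no approximate Euler system, difference equations, entropy flux or Hessian, and it has no general remainder to regroup. Our test function, if multiplied out, contains the usual ones, and the resulting inequality (6) is that of [1]. The saving comes from differentiating the square as a whole, so that the terms which the earlier proofs must recombine never arise.

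Two ideas behind this are borrowed. Applying a transport operator to a function quadratic in the velocity is standard in kinetic theory, where a kinetic equation is available; see Brenier [9] and Golse's account [10] of Yau's relative entropy method. Merging the weak equations and the energy inequality into one inequality is also the basis of the energy-variational solutions of Eiter and Lasarzik [11]. No result from any of the cited papers is used below.

## 3. Proof of Theorem 1

### Step 1. The definition is a chain rule

A free particle with friction obeys $\dot x=\xi$, $\varepsilon^2\dot\xi=-\xi$. The derivative along its path is
$$
D=\partial_t+\xi\cdot\nabla_x-\varepsilon^{-2}\,\xi\cdot\nabla_\xi .
$$
Whenever a function of $(t,x,\xi)$ is multiplied by $\rho$, we evaluate it at $\xi=v(t,x)$ *after* all differentiations. Thus $\rho$ and $v$ are never differentiated.

**Lemma 2.** *If $a=\frac{\varepsilon^2}2|\xi|^2+\varepsilon^2\xi\cdot\beta+\alpha$ with $\alpha(t,x)$ and $\beta(t,x)$ Lipschitz, then*
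$$
\Big(\int\rho\,a+h(\rho)\Big)'\le\int\rho\,Da+p(\rho)\operatorname{div}\beta .
$$

*Proof.* The operator $D$ sends the three terms of $a$ to
$$
-|\xi|^2,\qquad \varepsilon^2\xi\cdot(\beta_t+(\xi\cdot\nabla)\beta)-\xi\cdot\beta,\qquad \alpha_t+\xi\cdot\nabla\alpha .
$$
At $\xi=v$ these are the factors of $\rho$ on the right of (2). Add the three lines of (2). ∎

### Step 2. The one-particle identity

Since $rV=-\nabla p(r)$, the porous medium equation says that $r_t+V\cdot\nabla r=-r\operatorname{div}V$. Multiplying by $h''(r)$ and by $p'(r)$ gives
$$
\mu_t+V\cdot\nabla\mu=-p'(r)\operatorname{div}V, \tag{4a}
$$
$$
\partial_tp(r)+\operatorname{div}\big(p(r)V\big)=\big(p(r)-rp'(r)\big)\operatorname{div}V. \tag{4b}
$$

Take the energy of the particle relative to the Darcy flow,
$$
a=\tfrac{\varepsilon^2}{2}|w|^2-\mu,\qquad w=\xi-V .
$$
It has the form required in Lemma 2, with $\beta=-V$. By the definition of $D$, by (4a), and because $\nabla\mu=-V$,
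$$
\varepsilon^2Dw=-\xi-\varepsilon^2DV,\qquad
D\mu=\mu_t+(V+w)\cdot\nabla\mu=-p'(r)\operatorname{div}V-w\cdot V .
$$
Since $Da=w\cdot\varepsilon^2Dw-D\mu$, we obtain
$$
\boxed{\,Da=-|w|^2-\varepsilon^2\,w\cdot DV+p'(r)\operatorname{div}V .\,} \tag{5}
$$

The relation $rh'(r)-h(r)=p(r)$ gives $E=\rho a+h(\rho)+p(r)$. So adding the integral of (4b) to Lemma 2 yields
$$
\varphi'\le\int S,\qquad S=-\rho|w|^2-\varepsilon^2\rho\,w\cdot DV-p(\rho|r)\operatorname{div}V . \tag{6}
$$
Indeed, the coefficient of $\operatorname{div}V$ in the sum is $\rho p'(r)-p(\rho)+p(r)-rp'(r)=-p(\rho|r)$.

### Step 3. Closing the estimate

We need the standard fact (compare [7, §4.1]) that, for $r$ in a compact subset of $(0,\infty)$, there is a constant $L$ with
$$
|p(\rho|r)|\le L\,h(\rho|r)\qquad\text{for all }\rho\ge0. \tag{7}
$$
To prove it, consider the quotient $p(\rho|r)/h(\rho|r)$. It is continuous for $\rho\neq r$, because $h$ is strictly convex. By Taylor's formula it extends continuously to $\rho=r$, with value $p''(r)/h''(r)$. By (B) it tends to $\gamma-1$ as $\rho\to\infty$, uniformly in $r$. Hence it is bounded.

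Now $DV=\Gamma+(w\cdot\nabla)V$ and $\varepsilon^2|w\cdot\Gamma|\le\frac12|w|^2+\frac12\varepsilon^4|\Gamma|^2$. With
$$\Lambda=\max\{2\|\nabla V\|_\infty,\ L\|\operatorname{div}V\|_\infty\},$$
inequalities (6) and (7) give
$$
\varphi'\le\Lambda\varphi-\frac12\int\rho|w|^2+\frac{\varepsilon^4}2\int\rho|\Gamma|^2 . \tag{8}
$$
The last integral is at most $N$.

In the definition (1) of this inequality, take $\theta(s)$ to be $e^{-\Lambda s}$ times the cutoff that equals $1$ on $[0,t]$ and decreases linearly to $0$ on $[t,t+\kappa]$. The terms in $\Lambda\varphi$ cancel, leaving
$$
\frac1\kappa\int_t^{t+\kappa}e^{-\Lambda s}\varphi\,ds+\frac{e^{-\Lambda t}}2\int_0^t\!\!\int\rho|w|^2\le\varphi(0)+\tfrac12N(t+\kappa)\,\varepsilon^4 .
$$
Letting $\kappa\to0$ proves (3) at every Lebesgue point of $\varphi$.

### The exceptional times

The passage to every $t$ is routine. By (B), the energy bound and Hölder's inequality, $(\rho,m)$ is bounded in $L^\infty_tL^q_{\rm loc}$ with $q=2\gamma/(\gamma+1)>1$. By the two equalities in (2), it therefore has a representative that is weakly continuous from $[0,T]$ to $L^q_{\rm loc}$ and attains the initial data.

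The density $E$ is the convex, lower semicontinuous function $|m|^2/(2\rho)+h(\rho)$ plus an affine function of $(\rho,m)$ with coefficients continuous in $(t,x)$. Hence $t\mapsto\int_UE$ is lower semicontinuous for each bounded open set $U$. So is $\varphi$, which is the supremum of these functions. The other terms of (3) are continuous in $t$, so (3) extends to all of $[0,T]$. ∎

**Remark.** Condition (A) was not used. In [1, Lemma 2.3] it gives an upper bound for $p(\rho|r)$. Since $\operatorname{div}V$ changes sign, a two-sided bound is needed, and (7) supplies it from (B) alone.

## 4. The line with distinct end states

The same proof works on $\mathbb R$ once a spatial cutoff is justified.

Fix $\rho_\pm>0$, and let $\rho_\infty(x)=\rho_\pm$ for $\pm x>0$. Let $\ell(\rho)=\ell_0+\ell_1\rho$ satisfy $\ell(\rho_\pm)=h(\rho_\pm)$, and put
$$
\tilde h=h-\ell,\qquad \tilde\eta=\tfrac{\varepsilon^2}2\rho v^2+\tilde h(\rho).
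$$
As in [1], a dissipative solution on $\mathbb R$ satisfies (2) with $\tilde h$ in place of $h$ and with $\alpha,\beta$ compactly supported in $x$. It also satisfies
$$
\sup_{0\le t<T}\int|\rho-\rho_\infty|\le K_1,\qquad \sup_{0\le t<T}\int\tilde\eta<\infty .
$$

Let $r$ solve $r_t=p(r)_{xx}$ with $\inf r>0$. Assume that $r$ and $r_x$ are bounded and Lipschitz, and that
$$r-\rho_\infty,\ r_x,\ r_{xt}\in L^\infty_tL^2_x .$$
These conditions hold in the setting of [1]. There $r-\rho_\infty$ decays exponentially and $r$ has bounded derivatives up to order three, so its first and second derivatives also decay exponentially, by interpolation.

**Theorem 3.** *In this setting, (3) holds with*
$$
N=K_1\|\Gamma\|_\infty^2+\max(\rho_-,\rho_+)\,\|\Gamma\|^2_{L^\infty_tL^2_x}.
$$
*For $\varepsilon\le1$, one also has $\varphi(t)\le C(\varphi(0)+\varepsilon^4)$ with $C$ depending only on $T$, $p$ and $r$.*

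*Proof.* We first check integrability. All the bounds in this check are uniform in $t$, with $\varepsilon$ fixed.

- By convexity, $\tilde h(\rho)\ge-C|\rho-\rho_\infty|$. The bound on $\int\tilde\eta$ therefore puts both $\rho v^2$ and $\tilde h(\rho)$ in $L^1$.
- Consequently $h(\rho|r)=\tilde h(\rho)+h(\rho_\infty|r)+(\ell_1-\mu)(\rho-\rho_\infty)$ lies in $L^1$, since $h(\rho_\infty|r)\le C|r-\rho_\infty|^2$.
- We have $V,\Gamma\in L^2\cap L^\infty$ and $\rho\le\rho_\infty+|\rho-\rho_\infty|$. Hence $\rho V^2\in L^1$ and $\int\rho\Gamma^2\le N$.

Together with (7), these show that $\tilde\eta$, $E$ and $S$ lie in $L^1$.

Let $a$ be as in Step 2, and set $b=a+\ell_1-\frac{\varepsilon^2}2\xi^2$. This function is affine in $\xi$ with bounded coefficients, and
$$E-\tilde\eta=\rho b+p(r)+\ell_0 .$$
Let $\chi(x)=\chi_1(x/R)$, where $\chi_1\in C_c^1(\mathbb R)$, $0\le\chi_1\le1$ and $\chi_1(0)=1$.

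Apply Lemma 2, with $\tilde h$ in place of $h$, to $\frac{\varepsilon^2}2\xi^2+\chi b$, and add (4b) integrated against $\chi$. Since $D(\chi b)=\chi(Da+\xi^2)+\chi_x\,\xi b$, we get
$$
\Big(\int\chi E+(1-\chi)\tilde\eta\Big)'\le\int\chi S-(1-\chi)\rho v^2+\chi_xF,
\qquad F=\rho\,vb-\big(p(\rho)-p(r)\big)V .
$$
The flux $F$ is bounded in $L^1+L^2$, because $\rho v^2\in L^1$ and
$$
\rho|v|\le\big(\rho_\infty^{1/2}+|\rho-\rho_\infty|^{1/2}\big)\rho^{1/2}|v|,\qquad
p(\rho)-p(r)=p(\rho|r)+p'(r)(\rho-r).
$$
As $R\to\infty$, we have $\chi_x\to0$ in $L^\infty\cap L^2$, so the flux term vanishes. Dominated convergence then gives (6). The rest of Section 3 applies unchanged and proves (3).

For the last claim, the superlinear growth of $h$ gives $\rho\le C_0(1+h(\rho|r))$, with $C_0$ depending only on $p$ and the range of $r$. Thus
$$
\int\rho\Gamma^2\le C_0\|\Gamma\|_{L^\infty_tL^2_x}^2+C_0\|\Gamma\|_\infty^2\,\varphi .
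$$
Use this bound in (8). For $\varepsilon\le1$, its second term increases $\Lambda$ by at most $\frac12C_0\|\Gamma\|_\infty^2$, and $K_1$ no longer appears. ∎

Theorem 3 contains [1, Theorem 2.8]. Unlike the argument there, its proof does not appeal to finite speed of propagation.
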